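\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\cb}{\mathcal B}
\newcommand{\cn}{\mathcal N}
\newcommand{\bx}{\mathbf x}
\newcommand{\XX}{\mathbb X}
\newcommand{\hd}{\hat\delta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ty}{\tilde y}
\newcommand{\tx}{\tilde x}
\newcommand{\tX}{\tilde X}
\newcommand{\tXX}{\tilde{\mathbb X}}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

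\begin{document}

\title[Schemes for rough parabolic equations]{A short proof of the convergence of numerical schemes for rough parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Deya's error estimates for the Euler--Galerkin and Milstein--Galerkin approximations of a parabolic equation on $(0,1)$ driven by a $\ga$-H\"older rough path, $\ga>1/3$. The scheme is compared directly with the solution by means of one discrete Gronwall lemma. No a priori bound on the scheme, no intermediate approximation and no continuity theorem for the It\^o map is needed. In the rough case we obtain a slightly better rate in time, on every uniform grid. We also make explicit a compatibility condition at the boundary, which the original proof uses tacitly and without which the estimate is false.
\end{abstract}

\subjclass[2020]{60H35, 60L50, 60G22}
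\keywords{Rough paths; Parabolic equations; Galerkin method; Milstein scheme}

\maketitle

\section{Introduction}

Rough paths theory gives a pathwise meaning to parabolic equations driven by irregular signals. One line of work is based on viscosity solutions \cite{CFO}. Another starts from the mild form of the equation and trades space regularity for time regularity through the semigroup \cite{GT,DGT,De11}. Within the second approach, Deya \cite{De12} introduced two fully discrete schemes and established their rates of convergence. Our purpose is to give a simpler proof of these results.

The equation in question is
\begin{equation}\label{eq}
y_0=\psi,\qquad dy_t=Ay_t\,dt+\sum_{i=1}^m f_i(y_t)\,dx^i_t,\qquad t\in[0,1],
\end{equation}
where:
\begin{itemize}
\item $A$ is a Sturm--Liouville operator on $\cb:=L^2(0,1)$, with semigroup $S$;
\item the functions $f_i:\R\to\R$ act by composition;
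\item $x$ is a $\ga$-H\"older geometric rough path in $\R^m$ with $\ga>1/3$, for instance a fractional Brownian motion (fBm) with Hurst index $H>\ga$.
\end{itemize}

The only proof we know of is the original one. In the rough case, it goes from the solution to its Wong--Zakai approximation, then to a scheme that is discrete in time only, and finally to the fully discrete scheme. The first two transitions rest on the main theorems of \cite{De11}. The third requires a uniform bound on the fully discrete scheme. This bound is delicate, because the Galerkin projection destroys the boundedness of $f$; it is obtained by induction on the grid points, with thresholds on the discretization parameters, followed by a patching argument. The Young case has a separate proof, which relies on \cite{DGT}. The theory of the continuous equation has since been streamlined \cite{GHN,HN,BGS}, but those works are not concerned with these schemes.

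Our proof rests on three points.
\begin{itemize}
\item The error satisfies a \emph{linear} inequality whose coefficients involve the exact solution only. Taylor's formula does produce terms that are quadratic in the error. But each of them contains the difference between $f(y)$ and its numerical counterpart, and this difference is bounded in $L^2$ whatever the scheme does. That is enough to make these terms linear, so the scheme needs no a priori bound.
\item Smoothing the signal, discretizing time and truncating the spectrum all appear as source terms of this one inequality. Hence no intermediate approximation is needed.
\item One lemma (Lemma \ref{lem:gronwall}) solves such inequalities on the whole of $[0,1]$, for any mesh. It yields both the bound on the solution and the error estimate, in the Young case and in the rough case.
\end{itemize}

\medskip
\noindent\textbf{Hypothesis:} \emph{$A=\partial_\xi(a_0\,\partial_\xi)+c_0$ with Dirichlet boundary conditions, where $a_0\in C^1([0,1])$ is strictly positive and $c_0\in C([0,1])$.}
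\medskip

Let $(e_n)$ be an orthonormal basis of eigenfunctions of $-A$, with eigenvalues $\la_1\le\la_2\le\cdots$, and let $P_N$ be the orthogonal projection onto the span of $e_1,\dots,e_N$. The space $\cb_\ka$ is the domain of $(-A)^\ka$, with norm $\norm{\vp}_\ka=\norm{(-A)^\ka\vp}$, where $\norm{\cdot}$ is the norm of $\cb$. As in \cite{De12}, this definition presupposes $\la_1>0$ (but see Remark \ref{rk:shift}). For a path $v$ on the grid $\Pi_M=\{k/M:0\le k\le M\}$, put
$$
\cn^\theta_M[v]:=\max_{t\in\Pi_M}\norm{v_t}_{\ga'}+\max_{s<t\in\Pi_M}\frac{\norm{v_t-v_s}}{(t-s)^\theta}.
$$
The assumptions, the smooth approximations $x^M$ of $x$, the schemes and the notion of solution are those of \cite{De12}. They are recalled in Section \ref{sec:settings}.

\begin{theorem}[Young case]\label{thm:young}
Let $\ga\in(\frac12,1)$ and $\max(1-\ga,\frac\ga2)<\ga'<\frac12$, and assume \textup{(X1)$_\ga$} and \textup{(F)$_2$}. Let $y$ be the solution of \eqref{eq} started from $\psi\in\cb_{\ga'}$, and let $y^{M,N}$ be given by the Euler scheme \eqref{euler}, where $M,N\ge1$. If $\norm{\psi}_{\ga'}$, $|x|_\ga$ and $|x^M|_\ga$ are at most $K$, then
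$$
\cn^{\ga'}_M[y-y^{M,N}]\le C_K\Big\{|x-x^M|_\ga+\frac1{M^{\ga+\ga'-1}}+\norm{\psi-P_N\psi}_{\ga'}+\frac1{\la_N^{\ga-\ga'}}\Big\},
$$
where $C_K$ depends only on $K,A,f,\ga,\ga'$.
\end{theorem}

\begin{theorem}[Rough case]\label{thm:rough}
Let $\ga\in(\frac13,\frac12]$, let $\ga'\in(1-\ga,2\ga]$ with $\ga'<1$, and let $0<\eta<\ga+\ga'-1$. Assume \textup{(X2)$_\ga$}, \textup{(F)$_3$} and
\begin{equation}\label{B}
f(0)=0\qquad\text{or}\qquad\ga'+\eta\le\ga+\tfrac14.
\end{equation}
Let $y$ be the solution of \eqref{eq} started from $\psi\in\cb_{\ga'}$, and let $y^{M,N}$ be given by the Milstein scheme \eqref{milstein}, where $M,N\ge1$. If $\norm{\psi}_{\ga'}$, $|\bx|_\ga$ and $|\bx^M|_\ga$ are at most $K$, then
\begin{equation}\label{main}
\cn^{\ga}_M[y-y^{M,N}]\le C_K\Big\{|\bx-\bx^M|_\ga+\frac1{M^{\ga+\ga'-1}}+\norm{\psi-P_N\psi}_{\ga'}+\frac1{\la_N^{\eta}}\Big\},
\end{equation}
where $C_K$ depends only on $K,A,f,\ga,\ga',\eta$.
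\end{theorem}

If $x$ is an fBm with Hurst index $H>\ga>1/3$ and $x^M$ is its linear interpolation on $\Pi_M$, then almost surely $|\bx-\bx^M|_\ga=O(\sqrt{\log M}\,M^{\ga-H})$ by \cite{DNT}. This gives the following consequence.

\begin{corollary}
In Theorem \ref{thm:rough}, let $x$ and $x^M$ be as just described, and let $\psi\in\cb_{\ga'+\eta}$. There is an almost surely finite random variable $C$ such that, for all $M\ge2$ and $N\ge1$,
$$
\cn^\ga_M[y-y^{M,N}]\le C\big\{\sqrt{\log M}\,M^{\ga-H}+M^{1-\ga-\ga'}+\la_N^{-\eta}\big\}.
$$
\end{corollary}

\begin{remark}[Comparison with the original statements]
Theorem \ref{thm:young} is \cite[Theorem 1.1]{De12}. In \cite[Theorem 1.2]{De12}, the number of time steps is a power of $2$, and the order in time is any $\beta$ with $0<\beta<\min(\ga+\ga'-1,\ga-\ga'+\frac12)$. That estimate follows from \eqref{main}. The existence of such a $\beta$ forces $\ga'<1$, so this condition is no restriction. The sequence $(x^M)$ is fixed by the assumptions, and the choice $K=\norm\psi_{\ga'}+|\bx|_\ga+\sup_M|\bx-\bx^M|_\ga$ turns $C_K$ into a locally bounded function of $(\norm{\psi}_{\ga'},|\bx|_\ga)$, as in \cite{De12}.
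\end{remark}

\begin{remark}[Condition \eqref{B}]
This condition is not written in \cite{De12}. However, the proof there uses that $f_i$ maps $\cb_{1/2}=H^1_0(0,1)$ into itself, which means that $f_i(0)=0$ (a familiar requirement, see e.g.\ \cite[Appendix A]{KLP}). The first alternative in \eqref{B} is therefore the setting of the original proof. The second one allows $f(0)\ne0$, and it holds for every admissible $\eta$ when $\ga'\le5/8$. It cannot be weakened: whenever $\ga'+\eta>\ga+\frac14$, both \eqref{main} and the original estimate fail for $f\equiv1$ (Proposition \ref{prop:counter}).
\end{remark}

\begin{remark}[Origin of the tools]
The twisted increments and the operators $X,\XX$ below come from \cite{GT,DGT}. The notion of solution and the bisection argument go back to Davie \cite{Da}. Lemma \ref{lem:sewing} is a variant of \cite[Lemma 3.2]{De11}. It is proved there by a dedicated algorithm, and we observe that bisection suffices. Lemma \ref{lem:gronwall} is a discrete relative of the rough Gronwall lemmas of \cite{DGHT,BGS}. Its proof uses Bielecki's exponential weights \cite{Bi}, which are applied to rough difference equations in \cite{CGZ}. Linear a priori estimates for the solution itself, in the spirit of Proposition \ref{prop:rough}, appear in \cite{De11,HN}. All these tools are proved below. The proofs of the two theorems import only classical facts about Sobolev spaces, listed in Subsection \ref{sub:sobolev}.
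\end{remark}

Section \ref{sec:settings} contains the setting and the Gronwall lemma. Theorem \ref{thm:young} is proved in Section \ref{sec:young} and Theorem \ref{thm:rough} in Section \ref{sec:rough}. Appendix A treats the case of equality in \eqref{B} and the counterexample. It also shows that existence and uniqueness of $y$ follow from the same estimates.

\section{Settings and schemes}\label{sec:settings}

We write $\delta y_{ts}=y_t-y_s$. Times are ordered as $s<u<t$, and \emph{$\tau$ always stands for $t-s$}. Repeated indices are summed, and indices are dropped when they play no role. The symbol $\lesssim$ hides a constant that depends only on $K,A,f$ and the exponents.

\subsection{Assumptions}
Put $|x|_\ga=\sup_{s<t}\tau^{-\ga}|\delta x_{ts}|$. For a pair $\bx=(x,\bx^2)$, put $|\bx|_\ga=|x|_\ga+\sup_{s<t}\tau^{-2\ga}|\bx^2_{ts}|$. A piecewise $C^1$ path is lifted to such a pair by $\bx^{2,ij}_{ts}=\int_s^t\delta x^j_{us}\,dx^i_u$.

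\smallskip
\noindent\textbf{Assumption (X1)$_\ga$:} we are given piecewise $C^1$ paths $x^M$ with $|x-x^M|_\ga\to0$.

\smallskip
\noindent\textbf{Assumption (X2)$_\ga$:} we are given a pair $\bx=(x,\bx^2)$ and piecewise $C^1$ paths $x^M$ whose lifts satisfy $|\bx-\bx^M|_\ga\to0$.

\smallskip
\noindent\textbf{Assumption (F)$_k$:} each $f_i$ is in $C^k_b$, that is, $f_i$ and its first $k$ derivatives are bounded.

\subsection{Schemes}
For a piecewise $C^1$ path $x$, set
\begin{equation}\label{defX}
X^i_{ts}=\int_s^tS_{t-u}\,dx^i_u,\qquad\XX^{ij}_{ts}=\int_s^tS_{t-u}\,\delta x^j_{us}\,dx^i_u.
\end{equation}
From now on $M$ and $N$ are fixed, and a tilde marks the objects attached to the scheme. Thus $\tx=x^M$, $\ty=y^{M,N}$, and $\tX,\tXX$ are the operators \eqref{defX} built from $\tx$. We write $P=P_N$ and $Q=\Id-P$. We set $\rho=|x-x^M|_\ga$ in the Young case and $\rho=|\bx-\bx^M|_\ga$ in the rough case, so that $\rho\le2K$.

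Both schemes start from $\ty_0=P\psi$ and satisfy $\ty_t=S_{t-s}\ty_s+\tilde G_{ts}$ for consecutive points $s<t$ of $\Pi_M$. Here $\tilde G_{ts}$ is defined as follows, for all $s<t$ in $\Pi_M$.

\smallskip
\noindent\textbf{Euler scheme:}
\begin{equation}\label{euler}
\tilde G_{ts}=\tX^i_{ts}Pf_i(\ty_s).
\end{equation}
\textbf{Milstein scheme:}
\begin{equation}\label{milstein}
\tilde G_{ts}=\tX^i_{ts}Pf_i(\ty_s)+\tXX^{ij}_{ts}P\big(f_i'(\ty_s)\,Pf_j(\ty_s)\big).
\end{equation}

\subsection{Fractional Sobolev spaces}\label{sub:sobolev}
For $\ka\ge0$ and $\theta\in[0,1]$, expansion in the basis $(e_n)$ gives
\begin{gather}
\norm{S_t\vp}_{\ka+\theta}\le t^{-\theta}\norm\vp_\ka,\qquad\norm{(S_t-\Id)\vp}\le t^\theta\norm\vp_\theta,\label{semigroup}\\
\norm{Q\vp}_\ka\le\la_N^{-\theta}\norm{Q\vp}_{\ka+\theta},\qquad\norm{P\vp}_\theta\le\la_N^\theta\norm\vp.\label{proj}
\end{gather}
Moreover, $P$ and $Q$ are contractions of every $\cb_\ka$.

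We use the classical description of the spaces $\cb_\ka=[L^2,H^2\cap H^1_0]_\ka$ from \cite{Gr}. With equivalent norms, $\cb_\ka=H^{2\ka}(0,1)$ if $0\le\ka<\frac14$, and $\cb_\ka=\{\vp\in H^{2\ka}(0,1):\vp(0)=\vp(1)=0\}$ if $\frac14<\ka\le1$. In particular, the constant function $\one$ lies in $\cb_\ka$ for $\ka<\frac14$. By the Sobolev embedding theorem, $\cb_\ka\subset L^4$ for $\ka>\frac18$ and $\cb_\ka\subset L^\infty$ for $\ka>\frac14$. In both theorems, $\cb_{\ga'}\subset L^\infty$.

For $g\in C^2_b$ we have
\begin{align}
\norm{g(\vp)-g(\tilde\vp)}_{1/2}&\lesssim(1+\norm\vp_{1/2})\,\norm{\vp-\tilde\vp}_{1/2},\label{comp1}\\
\norm{g(\vp)-g(0)}_\ka&\lesssim(1+\norm\vp_\ka)^2,\qquad\tfrac12<\ka<1.\label{comp2}
\end{align}
Indeed, both functions on the left vanish at the boundary. The derivative of the first is $g'(\tilde\vp)(\vp-\tilde\vp)'+(g'(\vp)-g'(\tilde\vp))\vp'$. The derivative of the second is $g'(\vp)\vp'$, and multiplication by $g'(\vp)$ has norm $\lesssim1+\norm\vp_{1/2}$ on $L^2$ and on $H^1$, hence on $H^{2\ka-1}$.

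The constant in \eqref{comp1} does not involve $\tilde\vp$. We need two inequalities of the same one-sided kind for real numbers. Put $H_g(r,p)=g(r+p)-g(r)-g'(r)p$. For $g\in C^2_b$ and $g\in C^3_b$ respectively,
\begin{align}
\big|[g(r+p)-g(r)]-[g(\tilde r+\tilde p)-g(\tilde r)]\big|&\lesssim|p|\,|r-\tilde r|+|p-\tilde p|,\label{taylor1}\\
|H_g(r,p)-H_g(\tilde r,\tilde p)|&\lesssim p^2|r-\tilde r|+(|p|+|\tilde p|)\,|p-\tilde p|.\label{taylor2}
\end{align}
Both follow from the mean value theorem, on moving first $r$ to $\tilde r$ and then $p$ to $\tilde p$.

\subsection{Tools of algebraic integration}
For functions of one and two times, set
$$
\hd w_{ts}=w_t-S_{t-s}w_s,\qquad\hd\Gamma_{tus}=\Gamma_{ts}-\Gamma_{tu}-S_{t-u}\Gamma_{us}.
$$
Then $\hd\hd w=0$. Integration by parts shows that the operators \eqref{defX} are diagonal, with
\begin{equation}\label{symbols}
X^i_{ts}e_n=\Big(\int\delta x^i_{tu}\,\nu(du)\Big)e_n,\qquad
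\XX^{ij}_{ts}e_n=\Big(\int\big(\bx^{2,ij}_{tu}+\delta x^i_{tu}\delta x^j_{us}\big)\,\nu(du)\Big)e_n.
\end{equation}
Here $\nu$ is the probability measure on $[s,t]$ that has an atom of mass $e^{-\la_n\tau}$ at $s$ and density $\la_ne^{-\la_n(t-u)}$ on $(s,t]$. For non-smooth $x$ we take \eqref{symbols} as the definition. By the next lemma, it agrees with the definition by approximation used in \cite{De12}. Statements about $\XX$ concern the rough case only.

\begin{lemma}\label{lem:X}
For $\ka\ge0$, $\theta\in[0,\ga]$ and $\sigma\in[0,1]$,
\begin{gather*}
\norm{X_{ts}\vp}_{\ka+\theta}\lesssim\tau^{\ga-\theta}\norm\vp_\ka,\qquad
\norm{\XX_{ts}\vp}_{\ka+\theta}\lesssim\tau^{2\ga-\theta}\norm\vp_\ka,\\
\norm{(X_{ts}-\delta x_{ts})\vp}\lesssim\tau^{\ga+\sigma}\norm\vp_\sigma.
\end{gather*}
The same bounds hold for $\tx$. The differences between these three operators and their counterparts for $\tx$ satisfy them with an extra factor $\rho$. Moreover, $\hd X^i=0$ and $\hd\XX^{ij}_{tus}=X^i_{tu}\delta x^j_{us}$.
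\end{lemma}

\begin{proof}
The mean of $t-u$ under $\nu$ is $(1-e^{-\la_n\tau})/\la_n\le\min(\tau,\la_n^{-1})$. By Jensen's inequality, $\int(t-u)^\ga\,\nu(du)\le\tau^{\ga-\theta}\la_n^{-\theta}$. The integrands in \eqref{symbols} are $\lesssim(t-u)^\ga$ and $\lesssim\tau^\ga(t-u)^\ga$, which gives the first two bounds. The eigenvalues of $X_{ts}-\delta x_{ts}$ are $-\int\delta x_{us}\,\nu(du)$, and $\nu((s,t])\le(\la_n\tau)^\sigma$. This gives the third bound. For the differences, the bound on each integrand gains a factor $\rho$. The algebraic relations follow for smooth paths by splitting the integrals \eqref{defX} at $u$, and they pass to the limit.
\end{proof}

\begin{definition}\label{def:sol}
For $y:[0,1]\to\cb_{\ga'}$, put $G_{ts}=X^i_{ts}f_i(y_s)$ in the Young case and $G_{ts}=X^i_{ts}f_i(y_s)+\XX^{ij}_{ts}(f_i'f_j)(y_s)$ in the rough case. Put $J=\hd y-G$. We call $y$ a solution of \eqref{eq} if $y_0=\psi$ and if, for some $\mu_0>1$ and $\ep_0>0$, we have $\norm{J_{ts}}=O(\tau^{\mu_0})$ and $\norm{J_{ts}}_{\ga'}=O(\tau^{\ep_0})$ uniformly in $s<t$.
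\end{definition}

In the rough case this is the definition of \cite{De11,De12}. In the Young case, \cite{De12} asks that $J$ be given by the sewing map, whose values satisfy such bounds by definition. Nothing is assumed about the size of the constants in the two $O$'s. For the schemes we put $\tilde J=\hd\ty-\tilde G$, which vanishes at consecutive points of $\Pi_M$.

Consider now a grid $\Pi=\{0,h,2h,\dots,T\}\subset[0,1]$. For $s,t\in\Pi$ with $\tau\ge2h$, we call $u=s+h\lfloor\tau/(2h)\rfloor$ their \emph{midpoint}. Both $u-s$ and $t-u$ lie in $[\tau/3,2\tau/3]$.

\begin{lemma}[Sewing]\label{lem:sewing}
Let $\mu>1$, $\sigma\in[0,1]$ and $0<\ep\le\mu-\sigma$. Let $\Theta_{ts}\in\cb$ be given for $s<t$ in $\Pi$, and set $D_{ts}=\sum_{r\in\Pi\cap[s,t)}S_{t-r-h}\Theta_{r+h,r}$. Suppose that $\norm{\hd\Theta_{tus}}\le L\tau^\mu$ and $\norm{\hd\Theta_{tus}}_\sigma\le L\tau^\ep$ whenever $u$ is the midpoint of $s$ and $t$. Then, with $c=c(\mu,\ep)$,
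$$
\norm{\Theta_{ts}-D_{ts}}\le cL\tau^\mu,\qquad\norm{\Theta_{ts}-D_{ts}}_\sigma\le cL\tau^\ep.
$$
\end{lemma}

\begin{proof}
The function $Z=\Theta-D$ vanishes at consecutive points. Since $\hd D=0$, it satisfies
$$
Z_{ts}=Z_{tu}+S_{t-u}Z_{us}+\hd\Theta_{tus}.
$$
We take $u$ to be the midpoint. By induction on $\tau$, $Z$ has values in $\cb_\sigma$, so that $k_0=\max\tau^{-\mu}\norm{Z_{ts}}$ and $k_1=\max\tau^{-\ep}\norm{Z_{ts}}_\sigma$ are finite. By \eqref{semigroup}, $\norm{S_{t-u}Z_{us}}_\sigma\le3k_0\tau^{\mu-\sigma}\le 3k_0\tau^\ep$. The identity therefore gives
$$
k_0\le(2/3)^{\mu-1}k_0+L,\qquad k_1\le(2/3)^\ep k_1+3k_0+L.\qedhere
$$
\end{proof}

\begin{remark}\label{rk:limit}
Let $\Theta=J$ be the remainder of a solution, and suppose that the two hypotheses hold for all rational $s<u<t$. Fix rational $s<t$ and let $h\to0$ along grids that contain them. Then $\norm{D_{ts}}=O(h^{\mu_0-1})\to0$. Since closed balls of $\cb_\sigma$ are closed in $\cb$, both conclusions hold for $J_{ts}$ itself.
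\end{remark}

\begin{lemma}[Gronwall]\label{lem:gronwall}
Let $T=1$, $0<\ga'<1$ and $d>0$. Let $w:\Pi\to\cb_{\ga'}$ satisfy $\hd w=\Gamma+\Theta$, and set, with all times in $\Pi$,
$$
E_t=d+\max_{s\le t}\norm{w_s}_{\ga'}+\max_{r<s\le t}\frac{\norm{\Theta_{sr}}}{s-r}.
$$
Suppose that for some $L\ge1$ and $\ep\in(0,1]$,
\begin{itemize}
\item[(H0)] $\norm{w_0}_{\ga'}\le Ld$, \quad $\norm{\Theta_{t+h,t}}\le Ldh$, \quad $\norm{\Theta_{t+h,t}}_{\ga'}\le Ld$;
\item[(H1)] $\norm{\Gamma_{ts}}_{\ga'}\le LE_s\,\tau^{2\ep}$;
\item[(H2)] $\norm{\hd\Gamma_{tus}}\le LE_u\,\tau^{1+2\ep}$.
\end{itemize}
Then $E_1\le Cd$, where $C$ depends only on $L,\ep,\ga'$.
\end{lemma}

\begin{proof}
Let $c$ denote constants that depend only on $\ep,\ga'$. By (H0) and \eqref{semigroup}, the sum $D$ of Lemma \ref{lem:sewing} satisfies
$$
\norm{D_{ts}}\le Ld\tau,\qquad\norm{D_{ts}}_{\ga'}\le Ld+Ld\sum_{1\le k\le1/h}h\,(kh)^{-\ga'}\le cLd.
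$$
Let $\omega\ge1$ and $W=\max_te^{-\omega t}E_t$. Fix $t_*\in\Pi$ and put $L_*=L\omega^{-\ep}e^{\omega t_*}W$. For $r<t\le t_*$, the inequality $e^{-\omega(t-r)}\le(\omega(t-r))^{-\ep}$ gives
$$
LE_r\le L_*(t-r)^{-\ep}.
$$
On $[0,t_*]$, (H1) thus yields $\norm{\Gamma_{ts}}_{\ga'}\le L_*\tau^\ep$, and hence $\norm{\hd\Gamma_{tus}}_{\ga'}\le3L_*\tau^\ep$. At midpoints, (H2) yields $\norm{\hd\Gamma_{tus}}\le3L_*\tau^{1+\ep}$. Since $\hd\Theta=-\hd\Gamma$, Lemma \ref{lem:sewing} with $\mu=1+\ep$ and $\sigma=\ga'$ shows that
$$
\tau^{-1}\norm{\Theta_{ts}}+\norm{\Theta_{ts}}_{\ga'}\le cLd+cL_*\qquad(s<t\le t_*).
$$
As $w_t=S_tw_0+\Gamma_{t0}+\Theta_{t0}$, we obtain $E_{t_*}\le cLd+cL_*$. Multiplying by $e^{-\omega t_*}$ and maximizing over $t_*$ gives $W\le cLd+cL\omega^{-\ep}W$. Choose $\omega$ with $cL\omega^{-\ep}\le\frac12$. Then $E_1\le e^\omega W\le2cLe^\omega d$.
\end{proof}

Since $\tau\le1$, it is enough to check (H1) with some positive exponent and (H2) with some exponent larger than $1$.

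\section{Young case}\label{sec:young}

We work under the assumptions of Theorem \ref{thm:young}. By Lemma \ref{lem:X},
\begin{equation}\label{dG-young}
\hd G_{tus}=-X_{tu}\,\delta f(y)_{us},\qquad\hd\tilde G_{tus}=-P\tX_{tu}\,\delta f(\ty)_{us}.
\end{equation}

\subsection{A uniform control}

\begin{proposition}\label{prop:young}
For rational $s<t$ and $\theta\in[0,\ga]$, any solution satisfies
$$
\norm{y_t}_{\ga'}\lesssim1,\qquad\norm{\delta y_{ts}}\lesssim\tau^{\ga'},\qquad\norm{J_{ts}}_\theta\lesssim\tau^{\ga+\ga'-\theta},\qquad\norm{\hd y_{ts}}_\theta\lesssim\tau^{\ga-\theta}.
$$
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:gronwall} to $(w,\Gamma,\Theta)=(y,G,J)$ with $d=1$. By Definition \ref{def:sol}, (H0) holds with $L=1+K$ on every sufficiently fine grid. Since $f$ is bounded, $\norm{G_{ts}}_\theta\lesssim\tau^{\ga-\theta}$, and $\theta=\ga'$ gives (H1). From $\delta y_{ts}=(S_\tau-\Id)y_s+G_{ts}+J_{ts}$ we get $\norm{\delta y_{ts}}\lesssim E_t\tau^{\ga'}$. By \eqref{dG-young},
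$$
\norm{\hd G_{tus}}_\theta\lesssim E_u\tau^{\ga+\ga'-\theta},
$$
and $\theta=0$ gives (H2). Hence $E_1\lesssim1$ on all fine grids, which proves the first two bounds. As $\hd J=-\hd G$, the third follows from the last display and Remark \ref{rk:limit}, with $\mu=\ga+\ga'$, $\sigma=\theta$ and $\ep=\mu-\theta$. The fourth follows from $\hd y=G+J$.
\end{proof}

\subsection{Space-time discretization}

\begin{proof}[Proof of Theorem \ref{thm:young}]
Let $d$ be the quantity in braces in the theorem, and let $v=y-\ty$. We apply Lemma \ref{lem:gronwall} on $\Pi_M$ to
$$
w=Py-\ty,\qquad\Gamma=PG-\tilde G,\qquad\Theta=PJ-\tilde J.
$$
We have $w_0=0$, and $\Theta=PJ$ at consecutive points. So (H0) follows from Proposition \ref{prop:young} with $\theta=0$ and $\theta=\ga'$. The same proposition and \eqref{proj} control the high modes:
\begin{gather*}
\norm{Qy_t}_{\ga'}\le\norm{Q\psi}_{\ga'}+\la_N^{\ga'-\ga}\norm{\hd y_{t0}}_\ga\lesssim d,\\
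\norm{Q\hd y_{ts}}\le\la_N^{\ga'-\ga}\norm{\hd y_{ts}}_{\ga-\ga'}\lesssim d\,\tau^{\ga'}.
\end{gather*}
As $v=Qy+w$, it follows that $\norm{v_s}_{\ga'}\lesssim E_s$. Next,
$$
\Gamma_{ts}=P(X-\tX)_{ts}f(y_s)+P\tX_{ts}\big(f(y_s)-f(\ty_s)\big).
$$
Thus $\norm{\Gamma_{ts}}_\theta\lesssim E_s\tau^{\ga-\theta}$ for $\theta\in[0,\ga]$, which contains (H1). Moreover,
\begin{equation}\label{dv-young}
\norm{\delta v_{ts}}=\norm{(S_\tau-\Id)v_s+Q\hd y_{ts}+\Gamma_{ts}+\Theta_{ts}}\lesssim E_t\tau^{\ga'}.
\end{equation}
By \eqref{dG-young} and \eqref{taylor1},
$$
\norm{\hd\Gamma_{tus}}\lesssim\tau^\ga\big\{(\rho+\norm{v_s}_{L^\infty})\norm{\delta y_{us}}+\norm{\delta v_{us}}\big\}\lesssim E_u\tau^{\ga+\ga'},
$$
which is (H2). Therefore $E_1\lesssim d$, and \eqref{dv-young} gives $\cn_M^{\ga'}[v]\lesssim E_1\lesssim d$.
\end{proof}

\section{Rough case}\label{sec:rough}

We work under the assumptions of Theorem \ref{thm:rough}. They imply
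\begin{equation}\label{exponents}
0<\eta<\ga'-\tfrac12\le\ga'-\ga\le\tfrac{\ga'}2\le\ga,\qquad\ga'-\ga<\tfrac12.
\end{equation}
If $f(0)\ne0$, we suppose here that the inequality in \eqref{B} is strict; equality is treated in Subsection \ref{sub:border}. Adding that inequality to $\eta<\ga+\ga'-1$ gives $\eta<\frac18$. In either case of \eqref{B} we can thus fix $\ka$ such that
\begin{equation}\label{kappa}
\max(\ga'-\ga,\tfrac18)<\ka\le\tfrac12,\qquad\text{and}\quad\ka+\eta<\tfrac14\ \text{ if }f(0)\neq0.
\end{equation}
(If $f(0)=0$, simply take $\ka=\frac12$.) Then $\ka+\eta<\ga'$, and the constant functions $f_i(0)$ and $(f_i'f_j)(0)$ belong to $\cb_{\ka+\eta}$.

Set
$$
a^i=f_i(y),\qquad b^{ij}=f_i'(y)\,a^j,\qquad\tilde a^i=Pf_i(\ty),\qquad\tilde b^{ij}=f_i'(\ty)\,\tilde a^j,
$$
so that $G_{ts}=X_{ts}a_s+\XX_{ts}b_s$ and $\tilde G_{ts}=\tX_{ts}\tilde a_s+\tXX_{ts}P\tilde b_s$. We introduce the leading term $p$ of $\delta y$ and two remainders:
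$$
p_{ts}=a^j_s\,\delta x^j_{ts},\qquad R_{ts}=\delta y_{ts}-p_{ts},\qquad U_{ts}=\delta f(y)_{ts}-f'(y_s)\,p_{ts}.
$$
We define $\tilde p,\tilde R,\tilde U$ in the same way from $\ty,\tilde a,\tx$. By definition,
\begin{align}
R_{ts}&=(S_\tau-\Id)y_s+(X_{ts}-\delta x_{ts})a_s+\XX_{ts}b_s+J_{ts},\label{R}\\
U_{ts}&=\big[f(y_t)-f(y_t-R_{ts})\big]+H_f(y_s,p_{ts}).\label{U}
\end{align}
Both identities hold with tildes, with $P\tilde b_s$ in place of $b_s$. The algebraic relations of Lemma \ref{lem:X} give
\begin{equation}\label{dG}
-\hd G_{tus}=X_{tu}U_{us}+\XX_{tu}\,\delta b_{us},\qquad-\hd\tilde G_{tus}=P\tX_{tu}\tilde U_{us}+P\tXX_{tu}\,\delta\tilde b_{us}.
\end{equation}

\subsection{A uniform control}

\begin{proposition}\label{prop:rough}
For rational $s<t$, any solution satisfies
\begin{gather}
\norm{y_t}_{\ga'}\lesssim1,\qquad\norm{\delta y_{ts}}\lesssim\tau^\ga,\qquad\norm{R_{ts}}+\norm{U_{ts}}\lesssim\tau^{\ga'},\label{apriori}\\
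\norm{J_{ts}}\lesssim\tau^{\ga+\ga'},\qquad\norm{J_{ts}}_{\ga'}\lesssim\tau^\ga.\label{local}
\end{gather}
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:gronwall} to $(y,G,J)$ with $d=1$, on any grid fine enough for (H0) to hold with $L=1+K$. By \eqref{comp1} with $\vp=0$, we have $\norm{a_s}_\ka+\norm{b_s}_\ka\lesssim E_s$. Hence $\norm{G_{ts}}_{\ga'}\lesssim E_s\tau^{\ga+\ka-\ga'}$, which is (H1).

Since $\ga+\ka$, $2\ga$ and $1$ are all at least $\ga'$, \eqref{R} gives $\norm{R_{ts}}\lesssim E_t\tau^{\ga'}$. Pointwise we have $|p_{ts}|\lesssim\tau^\ga$, and so
$$
|U_{ts}|\lesssim|R_{ts}|+\tau^{2\ga},\qquad|\delta b_{ts}|\lesssim|\delta y_{ts}|\lesssim|R_{ts}|+\tau^\ga.
$$
By \eqref{dG}, $\norm{\hd G_{tus}}\lesssim E_u\tau^{\ga+\ga'}$, which is (H2). Thus $E_1\lesssim1$, and \eqref{apriori} follows.

By \eqref{comp2}, $\delta a$ and $\delta b$ are now bounded in $\cb_{\ga'}$. Also $\norm{X_{tu}b_s}_{\ga'}\lesssim\norm{b_s}_\ka\lesssim1$. Inserting $U_{us}=\delta a_{us}-b_s\delta x_{us}$ in \eqref{dG}, we get $\norm{\hd G_{tus}}_{\ga'}\lesssim\tau^\ga$. Remark \ref{rk:limit}, with $\mu=\ga+\ga'$, $\sigma=\ga'$ and $\ep=\ga$, gives \eqref{local}.
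\end{proof}

By \eqref{comp2} and the choice of $\ka$, the paths $a$ and $b$ are bounded in $\cb_{\ka+\eta}$ at rational times. Consequently,
\begin{equation}\label{tail}
\norm{a_s}_\ka+\norm{b_s}_\ka\lesssim1,\qquad\norm{Qa_s}_\ka+\norm{Qb_s}_\ka\lesssim\la_N^{-\eta}.
\end{equation}

\subsection{Space-time discretization}\label{sub:error}

\begin{proof}[Proof of Theorem \ref{thm:rough}]
Let $d$ be the quantity in braces in \eqref{main}. We apply Lemma \ref{lem:gronwall} on $\Pi_M$ to
$$
w=v:=y-\ty,\qquad\Gamma=G-\tilde G,\qquad\Theta=J-\tilde J.
$$
We have $v_0=Q\psi$, and $\Theta=J$ at consecutive points. So (H0) follows from \eqref{local}.

\smallskip
\noindent\emph{Step 1: the coefficients.} Put $z=a-\tilde a=Qa+P(f(y)-f(\ty))$. We claim that
\begin{equation}\label{z}
\norm{z_s}_\ka+\norm{b_s-P\tilde b_s}_\ka\lesssim E_s,\qquad\norm{z_s}_{L^4}\lesssim\min(E_s,E_s^{1/2}).
\end{equation}
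By \eqref{comp1} and \eqref{apriori}, $\norm{g(y_s)-g(\ty_s)}_{1/2}\lesssim E_s$ for $g=f$ and for $g=f'f$. Together with \eqref{tail}, this bounds $\norm{z_s}_\ka$. It also bounds the first two terms of
$$
b-P\tilde b=Qb+P\big((f'f)(y)-(f'f)(\ty)\big)+P\big(f'(\ty)\,Qf(\ty)\big).
$$
In the third term, the powers of $\la_N$ from the two inequalities \eqref{proj} cancel:
$$
\norm{P(f'(\ty_s)\,Qf(\ty_s))}_\ka\lesssim\la_N^\ka\norm{Qf(\ty_s)}\le\norm{Qa_s}_\ka+\norm{f(y_s)-f(\ty_s)}_\ka\lesssim E_s.
$$
Since $\cb_\ka\subset L^4$, it remains to prove that $\norm{z_s}_{L^4}^2\lesssim E_s$. By \eqref{tail}, $\norm{Qa_s}^2_{L^4}\lesssim\norm{a_s}_\ka\norm{Qa_s}_\ka\lesssim d$. The function $\zeta=P(f(y_s)-f(\ty_s))$ satisfies $\norm\zeta\lesssim1$, because $f$ is bounded. Therefore
$$
\norm\zeta_{L^4}^2\le\norm\zeta\,\norm\zeta_{L^\infty}\lesssim\norm\zeta_{1/2}\lesssim E_s,
$$
and \eqref{z} is proved. This last estimate is what replaces an a priori bound on the scheme.

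\smallskip
\noindent\emph{Step 2: condition \textup{(H1)} and the increments of $v$.} We have
$$
\Gamma_{ts}=(X-\tX)_{ts}a_s+\tX_{ts}z_s+(\XX-\tXX)_{ts}b_s+\tXX_{ts}(b_s-P\tilde b_s).
$$
Lemma \ref{lem:X}, \eqref{tail} and \eqref{z} give $\norm{\Gamma_{ts}}_{\ga'}\lesssim E_s\tau^{\ga+\ka-\ga'}$, which is (H1). Subtracting the two versions of \eqref{R} and splitting the products in the same way, we get
\begin{equation}\label{dR}
\norm{R_{ts}-\tilde R_{ts}}\lesssim E_t\,(\tau^{\ga'}+\tau^{\ga+\ka}+\tau^{2\ga}+\tau)\lesssim E_t\tau^{\ga'}.
\end{equation}
Pointwise,
\begin{equation}\label{p}
|p_{ts}|\lesssim\tau^\ga,\qquad|\tilde p_{ts}|\lesssim\tau^\ga(1+|z_s|),\qquad|p_{ts}-\tilde p_{ts}|\lesssim\tau^\ga(\rho+|z_s|).
\end{equation}
Now $\delta v=(p-\tilde p)+(R-\tilde R)$. Using also \eqref{taylor1} and \eqref{apriori}, we obtain for $g=f$ and $g=f'$
\begin{equation}\label{dv}
\norm{\delta v_{ts}}\lesssim E_t\tau^\ga,\qquad\norm{\delta(g(y)-g(\ty))_{ts}}\lesssim\norm{v_s}_{L^\infty}\norm{\delta y_{ts}}+\norm{\delta v_{ts}}\lesssim E_t\tau^\ga.
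\end{equation}

\smallskip
\noindent\emph{Step 3: the Taylor remainders.} We claim that
\begin{equation}\label{rem}
\norm{U_{ts}-\tilde U_{ts}}\lesssim E_t\tau^{\ga'},\qquad\norm{\delta(b-\tilde b)_{ts}}\lesssim E_t\tau^{\ga'-\ga-\eta}.
\end{equation}
Apply \eqref{taylor1} and \eqref{taylor2} to the two terms of \eqref{U}. In view of \eqref{p},
$$
\norm{U_{ts}-\tilde U_{ts}}\lesssim\norm{R_{ts}}\norm{v_t}_{L^\infty}+\norm{R_{ts}-\tilde R_{ts}}+\tau^{2\ga}\big(\norm{v_s}+\rho+\norm{z_s}+\norm{z_s}_{L^4}^2\big).
$$
The first claim follows from \eqref{apriori}, \eqref{z} and \eqref{dR}.

Next, $b-\tilde b=(f'(y)-f'(\ty))\,a+f'(\ty)\,z$, so that
$$
\delta(b-\tilde b)_{ts}=\delta\big(f'(y)-f'(\ty)\big)_{ts}\,a_t+\big(f'(y_s)-f'(\ty_s)\big)\,\delta a_{ts}+f'(\ty_t)\,\delta z_{ts}+\delta f'(\ty)_{ts}\,z_s.
$$
By \eqref{dv} and \eqref{apriori}, the first three terms have norm $\lesssim E_t\tau^\ga+\norm{Q\delta a_{ts}}$. We have both $\norm{Q\delta a_{ts}}\lesssim\tau^\ga$ and $\norm{Q\delta a_{ts}}\lesssim\la_N^{-\ka}$. Hence
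$$
\norm{Q\delta a_{ts}}\lesssim\min(\tau,\la_N^{-1})^{\ga'-\ga}\le\la_N^{-\eta}\tau^{\ga'-\ga-\eta}.
$$
For the fourth term, note that $|\delta f'(\ty)|\lesssim|\tilde p|+\min(1,|\tilde R|)\le|\tilde p|+|\tilde R|^{1/2}$, since $f'$ is bounded and Lipschitz. By H\"older's inequality, \eqref{apriori} and \eqref{z}--\eqref{p},
\begin{align*}
\norm{\delta f'(\ty)_{ts}\,z_s}&\lesssim\big(\norm{\tilde p_{ts}}_{L^4}+\norm{\tilde R_{ts}}^{1/2}\big)\norm{z_s}_{L^4}\\
&\lesssim\tau^{\ga'/2}(1+E_t^{1/2})\min(E_t,E_t^{1/2})\le2E_t\tau^{\ga'/2}.
\end{align*}
By \eqref{exponents}, this proves the second claim.

\smallskip
\noindent\emph{Step 4: condition \textup{(H2)}.} By \eqref{dG},
\begin{multline*}
-\hd\Gamma_{tus}=(X-P\tX)_{tu}U_{us}+(\XX-P\tXX)_{tu}\,\delta b_{us}\\
+P\tX_{tu}(U-\tilde U)_{us}+P\tXX_{tu}\,\delta(b-\tilde b)_{us}.
\end{multline*}
Write $X-P\tX=QX+P(X-\tX)$. By \eqref{proj} and Lemma \ref{lem:X} with $\theta=\eta$, the operator $(X-P\tX)_{tu}$ has norm $\lesssim d\,\tau^{\ga-\eta}$ on $\cb$. Likewise, $(\XX-P\tXX)_{tu}$ has norm $\lesssim d\,\tau^{2\ga-\eta}$. With \eqref{apriori} and \eqref{rem} we conclude that
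$$
\norm{\hd\Gamma_{tus}}\lesssim E_u\,\tau^{\ga+\ga'-\eta}.
$$
This is (H2), since $\ga+\ga'-\eta>1$. Lemma \ref{lem:gronwall} and \eqref{dv} now give $\cn^\ga_M[v]\lesssim E_1\lesssim d$.
\end{proof}

\section{Appendix A}

\subsection{Equality in the compatibility condition}\label{sub:border}
Suppose that $f(0)\ne0$ and $\ga'+\eta=\ga+\frac14$. As before, $\eta<\frac18$. The statement of Proposition \ref{prop:rough} does not involve $\eta$, so it remains valid (prove it with a smaller $\eta$). We repeat Subsection \ref{sub:error} with $\ka=\ga'-\ga=\frac14-\eta>\frac18$. Only two points need attention: the bound \eqref{tail}, and the exponent in (H1), which is now $0$.

By \eqref{comp2}, $a-f(0)$ and $b-(f'f)(0)$ are bounded in $\cb_{\ga'}$. So \eqref{tail} reduces to $\norm{Q\one}_\ka\lesssim\la_N^{-\eta}$. For $\ell>0$, the function $\chi(\xi)=\min(1,\sqrt\ell\,\xi,\sqrt\ell\,(1-\xi))$ satisfies $\norm{\one-\chi}^2\lesssim\ell^{-1/2}$ and $\norm\chi^2_{1/2}\lesssim\ell^{1/2}$. Hence $\sum_{\la_n\ge\ell}\langle\one,e_n\rangle^2\lesssim\ell^{-1/2}$. Taking $\ell=2^k\la_N$, we get
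$$
\norm{Q\one}_\ka^2\lesssim\sum_{k\ge0}(2^k\la_N)^{2\ka-1/2}\lesssim\la_N^{-2\eta}.
$$

For (H1), put $\phi_t=(X-P\tX)_{t0}f(0)$. By Lemma \ref{lem:X} and the last bound, $\norm{\phi_t}_{\ga'}\lesssim d$. We apply Lemma \ref{lem:gronwall} to $(v-\phi,\Gamma-\hd\phi,\Theta)$ instead of $(v,\Gamma,\Theta)$. This changes $E$ by a bounded factor and does not change $\hd\Gamma$. The first two terms of $\Gamma_{ts}$ in Step 2 become
$$
(X-\tX)_{ts}\big(a_s-f(0)\big)+\tX_{ts}\big[Q(a_s-f(0))+P(f(y_s)-f(\ty_s))\big].
$$
Since $\eta<\ga'-\frac12$, the bracket has norm $\lesssim E_s$ in $\cb_{1/2}$. So these terms are $\lesssim E_s\tau^{\ga+1/2-\ga'}$ in $\cb_{\ga'}$. The other two terms are $\lesssim E_s\tau^\ga$. Thus (H1) holds, and the proof of Theorem \ref{thm:rough} is complete.

\subsection{Necessity of the compatibility condition}

\begin{proposition}\label{prop:counter}
Let $\ga,\ga',\eta$ be as in Theorem \ref{thm:rough}, but with $\ga'+\eta>\ga+\frac14$. Let $A=\partial_\xi^2$, $m=1$, $f\equiv1$ and $\psi=0$. There are a path satisfying \textup{(X2)$_\ga$} and numbers $\eta'<\eta$, $c>0$ such that \eqref{eq} has a solution $y$ with $\norm{y_1-y_1^{M,N}}_{\ga'}\ge c\la_N^{-\eta'}$ for all $M,N$.
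\end{proposition}

Letting $M\to\infty$ and then $N\to\infty$, we see that \eqref{main} fails, and that it still fails with any other positive order in time or with dyadic grids only.

\begin{proof}
Choose $\alpha$ with $\max(\ga,\ga'-\frac14)<\alpha<\min(1,\ga'+\eta-\frac14)$. Put $x_t=-(1-t)^\alpha$ and $\bx^2=\frac12(\delta x)^2$. As $x$ is $\alpha$-H\"older and $\alpha>\ga$, (X2)$_\ga$ holds with the linear interpolations of $x$. The path $y_t=X_{t0}\one$ takes values in $\cb_{\ga'}$, by Lemma \ref{lem:X} with $\alpha$ in place of $\ga$. It satisfies $J=0$, so it is a solution.

Here $\la_n=\pi^2n^2$ and $e_n(\xi)=\sqrt2\sin(\pi n\xi)$. For odd $n$, \eqref{symbols} gives
$$
\langle y_1,e_n\rangle\ge\frac{2\sqrt2}{\pi n}\int_0^1r^\alpha\la_ne^{-\la_nr}\,dr\ge c\,n^{-1-2\alpha}.
$$
Since $Qy_1^{M,N}=0$, we get $\norm{y_1-y_1^{M,N}}_{\ga'}^2\ge\norm{Qy_1}^2_{\ga'}\ge cN^{4\ga'-4\alpha-1}$. This is the claim with $\eta'=\alpha+\frac14-\ga'$.
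\end{proof}

\subsection{Existence and uniqueness}
The proofs above apply to any solution in the sense of Definition \ref{def:sol}, and they use no well-posedness result. In fact they imply one.

For uniqueness, Theorems \ref{thm:young} and \ref{thm:rough} show that two solutions agree at rational times. By Definition \ref{def:sol} solutions are right-continuous in $\cb$, so they agree everywhere.

For existence we follow \cite{Da,De11}. Run the scheme on $\Pi_{2^n}$ with $\Id$, $X$, $\XX$ in place of $P$, $\tX$, $\tXX$. The resulting path $y^n$ has values in $\cb_{\ga'}$, and its remainder $J$ vanishes at consecutive points. The proofs of Propositions \ref{prop:young} and \ref{prop:rough} apply to $y^n$ on its own grid, with $D=0$ in Lemma \ref{lem:sewing}, and give the same bounds uniformly in $n$. As $\cb_{\ga'}$ is compactly embedded in $\cb$, a subsequence converges in $\cb$ at every dyadic time. The limit is H\"older continuous in $\cb$, so it extends to a path $y$ on $[0,1]$. By \eqref{symbols}, $X_{ts}$ and $\XX_{ts}$ are strongly continuous in $(s,t)$. Since closed balls of $\cb_{\ga'}$ are closed in $\cb$, the bounds on $y^n$ and on its remainder pass to the limit for all $s<t$. Hence $y$ is a solution.

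\begin{remark}\label{rk:shift}
If one wishes to allow $\la_1\le0$, the norms and the rates must be defined with $\la_n+\omega_0>0$ in place of $\la_n$. The proofs are unchanged. The finitely many non-positive eigenvalues affect only the constants in \eqref{semigroup} and Lemma \ref{lem:X}. Multiplying $w_t,\Gamma_{ts},\Theta_{ts}$ by $e^{-\omega_0t}$ reduces Lemmas \ref{lem:sewing} and \ref{lem:gronwall} to the case of the semigroup $e^{-\omega_0t}S_t$.
\end{remark}

\end{document}
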